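\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A sharp bound for the number of nodes of a plane curve with non-abelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the complement of an irreducible complex plane curve of degree $d$ with more than $(d-2)(d-4)/2$ nodes has cyclic fundamental group, whatever the other singularities of the curve are. The bound is sharp for every even $d\ge4$, and for even $d\ge6$ we show that the only extremal curves are Zariski's maximal cuspidal rational curves. The proof moves the curve in a complete family of nets on its fixed normalization and applies a Lefschetz theorem along the base of the family. As a consequence, an irreducible curve whose singularities are nodes and at most $d-2$ cusps has abelian fundamental group.
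\end{abstract}

\section*{Introduction}

The fundamental group $G(C)=\pi_1(\PP^2\setminus C)$ of a complex plane curve $C$ has been studied since Zariski's work \cite{Z1} on branched covers of the plane. He stated that $G(C)$ is abelian when all singular points of $C$ are \emph{nodes}, and this was established by Fulton \cite{Fu} and Deligne \cite{De}. Already cusps can make the group non-abelian.

The \emph{problem} addressed here is to find how many nodes force $G(C)$ to be abelian, if $C$ is irreducible and \emph{nothing} is assumed about its remaining singularities. To our knowledge, the best answer so far is Shimada's \cite{Sh}: in degree $d$, it is enough to have $(d^2-5d+8)/2$ nodes. We lower this bound and find the exact threshold in every even degree. There are three statements:
\begin{itemize}
\item Theorem \ref{tA} - the bound (its topological part is Theorem \ref{tfam}, and its geometric part is Lemma \ref{lcodim});
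\item Theorem \ref{tB} - the description of the extremal curves;
\item Theorem \ref{tC} - an application to curves with nodes and cusps.
\end{itemize}

Let us explain the method. For a nodal curve, a meridian is central in the fundamental group of a punctured tube around the normalization, and a Lefschetz theorem shows that this tube carries the whole group. Other singular points destroy the first property, and a tube around $C$ cannot avoid them. We therefore put the tube in a different direction. Let the map from the normalization $X$ of $C$ to the plane vary over a complete curve $B$, while $X$ and the preimages of the non-nodal singular points stay fixed. A general point of $X$ then traces a complete curve that never meets these singular points. Two things must be shown:
\begin{itemize}
\item the tube around this curve carries the whole group $G(C)$,
\item and the family can be chosen so that no member is a multiple cover.
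\end{itemize}
A parameter count shows that such a family exists as soon as a certain Brill--Noether number is positive.

\begin{theorem}\label{tA}
Let $C\subset\PP^2$ be an irreducible curve of degree $d$ with $n$ nodes and arbitrary other singularities. If
$$2n>(d-2)(d-4),$$
then $\pi_1(\PP^2\setminus C)\simeq\Z/d$.
\end{theorem}

For even $d\ge4$, a rational curve of degree $d$ whose singularities are $3(d-2)/2$ ordinary cusps and $(d-2)(d-4)/2$ nodes is called \emph{maximal cuspidal}. Zariski \cite{Z2} showed that such curves exist and that their group is the braid group of the sphere on $d/2+1$ strings. So Theorem \ref{tA} is sharp in these degrees. There are no other extremal curves.

\begin{theorem}\label{tB}
Let $C\subset\PP^2$ be an irreducible curve of even degree $d\ge6$ with exactly $(d-2)(d-4)/2$ nodes and arbitrary other singularities. Then $\pi_1(\PP^2\setminus C)$ is non-abelian if and only if $C$ is a maximal cuspidal rational curve.
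\end{theorem}

\begin{theorem}\label{tC}
Let $C\subset\PP^2$ be an irreducible curve of degree $d$ whose singularities are nodes and $k$ ordinary cusps. If $k\le d-2$, then $\pi_1(\PP^2\setminus C)\simeq\Z/d$.
\end{theorem}

The three-cuspidal quartic shows that $d-2$ cannot be replaced by $d-1$ for all $d$. Theorem \ref{tA} also implies that, if a non-cyclic cover of the plane has an irreducible branch curve of degree $d$, then this curve has at most $(d-2)(d-4)/2$ nodes. This sharpens one of the restrictions on the geography of branch curves collected in \cite[Section 3.2]{FL}.

Sufficient conditions for the commutativity of $G(C)$ are surveyed in \cite[Section 2.2]{Li}. The central result is Nori's theorem \cite{No}, which charges each singular point with its contribution to the self-intersection. For an irreducible curve with $n$ nodes and $k$ cusps, it gives commutativity when $d^2>6k+2n$. Shimada \cite{Sh} proved that a general projection of a non-degenerate irreducible space curve has abelian group. His inequality $2n\ge d^2-5d+8$ is the range in which Riemann--Roch provides a space model of $C$ normalized at its nodes. For a curve of genus $g$ with nodes and $k$ cusps, the conditions of Nori, of Shimada, and of Theorem \ref{tA} read, respectively,
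$$4k<3d+2g-2,\qquad k+g\le d-3,\qquad 2(k+g)<3d-6.$$
Thus, our condition contains Shimada's and complements Nori's, which is better in high genus. The first two conditions together yield Theorem \ref{tC} for $k\le(5d-8)/6$. We do not determine the exact threshold for the number of nodes in odd degree, and we do not know whether $2k<3d-6$ is sufficient in every genus.

Several of our tools are borrowed. The combination of a central meridian with a Lefschetz theorem for a tube comes from \cite{De,No}. Families of nets on a fixed curve with positive Brill--Noether number, and the count of composed nets, were used by Arbarello and Cornalba \cite{AC} in connection with the Severi problem. The specialization to cuspidal rational curves in the last section is the method of Eisenbud and Harris \cite{EH}.

Section \ref{sec-pr} fixes notation and recalls known facts. In Section \ref{sec-fam}, we show that a curve moving in a suitable complete family of nets has cyclic group (Theorem \ref{tfam}). Section \ref{sec-count} constructs such families and proves Theorems \ref{tA} and \ref{tC}. Theorem \ref{tB} is proved in Section \ref{sec-ext}.

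\section{Plane curves, nets, and Lefschetz theorems}\label{sec-pr}

\subsection{Definitions and notation}

{\bf(1)} All varieties are complex. Let $C$ be an irreducible plane curve of degree $d\ge3$; smaller degrees are trivial. The group $G(C)$ is generated by meridians, all meridians are conjugate, and the abelianization is $\Z/d$. Hence, $G(C)\simeq\Z/d$ as soon as one meridian is central.

\smallskip
{\bf(2)} Denote by $n$ the number of nodes of $C$ and by $g$ its geometric genus. Put
$$p=\frac{(d-1)(d-2)}{2}-n,\qquad \rho=3d-6-2p=2n-(d-2)(d-4).$$
Here $p$ is the arithmetic genus of $C$ normalized at its nodes, and $\rho$ is the Brill--Noether number of nets of degree $d$ in genus $p$.

Let $Z$ be the set of \emph{non-nodal} singular points of $C$. Denote by $\delta$, $\mu$, and $b$ the sums over $z\in Z$ of the $\delta$-invariants $\delta_z$, the Milnor numbers $\mu_z$, and the numbers of branches $b_z$. Let $s$ be the number of points $z\in Z$ with $b_z\ge2$. Then $p=g+\delta$, and Milnor's formula $\mu_z=2\delta_z-b_z+1$ gives
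\begin{equation}\label{emil}
\mu+s\le2\delta,\qquad \mu+b=2\delta+|Z|\le3\delta.
\end{equation}
The last inequality is an equality only if all points of $Z$ are ordinary cusps.

\smallskip
{\bf(3)} A \emph{net} of degree $d$ on a smooth projective curve $X$ is a line bundle $L$ of degree $d$ together with a three-dimensional subspace $V\subset H^0(X,L)$. Nets form a projective scheme $G^2_d(X)$. We write $\PP(V)$ for the space of one-dimensional quotients of $V$. After removing the base divisor, a net defines a morphism $f:X\to\PP(V)$. Denote by $r$ the degree of the base divisor, by $e\ge2$ the degree of the curve $f(X)$, and by $m$ the degree of $X\to f(X)$, so that $d=me+r$.

\begin{definition}
A net is called {\rm exceptional} if
\begin{enumerate}
\item[(A)] either $m\ge2$,
\item[(B)] or $m=1$, $X\simeq\PP^1$, and some base point has multiplicity at least $e$.
\end{enumerate}
\end{definition}

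The \emph{vanishing sequence} of a net at a point consists of the vanishing orders $a_0<a_1<a_2$ of its sections, and the \emph{weight} of the point is $a_0+a_1+a_2-3$. By Pl\"ucker's formula, the weights of a net of degree $d$ on $\PP^1$ sum up to $3(d-2)$.

\subsection{Lefschetz theorems}

We use two classical facts (see \cite[Chapter 4]{Di}). If a line $\ell$ is transversal to $C$, then $\pi_1(\ell\setminus C)\to G(C)$ is onto. If $C_t$ is a small deformation of a reduced curve $C_0$, then the complement of a regular neighborhood of $C_0$ is contained in $\PP^2\setminus C_t$, and this inclusion induces an epimorphism $G(C_0)\to G(C_t)$.

The next statement is the embedded case of Nori's weak Lefschetz theorem \cite{No} (see also \cite[Section 2.2]{Li}), in which his bound for the index equals $1$.

\begin{lemma}\label{lnori}
Let $S$ be a smooth projective surface, $\sigma\subset S$ a smooth irreducible curve with $\sigma^2>0$, and $R\subsetneq S$ a Zariski closed set, which may contain $\sigma$. For every connected open neighborhood $U$ of $\sigma$, the map $\pi_1(U\setminus R)\to\pi_1(S\setminus R)$ is onto.
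\end{lemma}

\begin{lemma}\label{lpencil}
Let $C$ be an irreducible plane curve other than a line, and let $O\in\PP^2$ be any point. For all but finitely many lines $\ell$ through $O$, the map $\pi_1(\ell\setminus C)\to G(C)$ is onto.
\end{lemma}

{\bf Proof.} The projection $\PP^2\setminus(C\cup\{O\})\to\PP^1$ is a smooth surjective morphism with connected fibers. For such a morphism, the fundamental groups of a general fiber, of the total space, and of the base form an exact sequence \cite[Lemma 1.5]{No}. The base is simply connected, and the total space has fundamental group $G(C)$.
\proofend

\subsection{Maximal cuspidal rational curves}\label{sec-max}

We recall Zariski's example \cite{Z2,DL}. Let $h\ge3$, $d=2h-2$, and $p=3(h-2)$. Denote by $\cN$ the variety of nets of degree $d$ on $\PP^1$ that have vanishing sequence $(0,2,3)$ at $p$ points. All other points have weight zero, since $2p=3(d-2)$. Passing to the dual curve identifies $\cN$ with the set of nets of degree $h$ having vanishing sequence $(0,1,3)$ at $p$ points. The latter set is open and dense in the Grassmannian $G^2_h(\PP^1)$. Hence,
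\begin{equation}\label{eN}
\cN\ \text{is irreducible of dimension}\ p.
\end{equation}

The curve $C_0$ defined by a general member of $\cN$ is a general plane section of the discriminant in $|\cO_{\PP^1}(h)|$. It is maximal cuspidal, and $G(C_0)$ is the braid group of the sphere on $h$ strings. All maximal cuspidal rational curves come from $\cN$. So they form a connected equisingular family and have this same non-abelian group.

A cusp of $C_0$ corresponds to a collision of three points on the sphere. Up to simultaneous conjugation, its two local meridians are the standard generators $\beta_1,\beta_2$. If $\beta_i=\beta_{i+1}$, then $\beta_{i+1}$ commutes with $\beta_{i+2}$, and the braid relation gives $\beta_{i+1}=\beta_{i+2}$. We obtain:

\begin{lemma}\label{lbraid}
The group $G(C_0)$ becomes cyclic when the two local meridians at any one cusp are identified.
\end{lemma}

\section{Complete families of nets on a fixed curve}\label{sec-fam}

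\begin{theorem}\label{tfam}
Let $X$ and $B$ be smooth irreducible projective curves, and let $B\to G^2_d(X)$ be a non-constant morphism. For $t\in B$, denote by $f_t$ the map defined by the corresponding net, and put $C_t=f_t(X)$. Suppose that
\begin{itemize}
\item no net of the family is exceptional,
\item there is a finite set $\Sigma\subset X$ such that, for all but finitely many $t$, the net has no base points and the preimages of all non-nodal singular points of $C_t$ lie in $\Sigma$.
\end{itemize}
Then $G(C_t)$ is cyclic for all but finitely many $t\in B$.
\end{theorem}

{\bf Proof.} The family is given by a line bundle $\cL$ on $X\times B$ and a rank three vector bundle $\cV$ on $B$ whose fibers are the spaces of sections of the nets. The degree of $\eta_q=\cL|_{\{q\}\times B}$ does not depend on $q\in X$. Twisting by a line bundle from $B$, we make it zero.

Put $P=\PP(\cV)$. The maps $f_t$ form a rational map $F:X\times B\dashrightarrow P$. It is regular outside the base points, of which there are finitely many in $X\times B$. Let $\widetilde F:W\to P$ be a resolution of $F$ by blowing up, and put $\cC=\widetilde F(W)$. Choose a dense affine open set $B^\circ\subset B$ over which the second hypothesis holds and $P\setminus\cC\to B$ is a locally trivial topological fibration \cite{Ve}. Fix $t_1\in B^\circ$. We shall show that $G=G(C_{t_1})$ is cyclic.

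\smallskip
{\it Step 1: Negativity of $\cV$.} If $q\in X$ is not a base point of any net of the family, then the evaluation $\ev_q:\cV\to\eta_q$ is surjective. Take three such points $q_1,q_2,q_3$ with non-collinear images under $f_{t_1}$. They give an injection of sheaves
\begin{equation}\label{einj}
\cV\hookrightarrow\eta_{q_1}\oplus\eta_{q_2}\oplus\eta_{q_3}.
\end{equation}
The target is semistable of degree zero. Hence, \emph{every subsheaf of $\cV$ has degree $\le0$.}

We claim that $\nu:=-\deg\cV$ is positive. Otherwise (\ref{einj}) is an isomorphism. For a general $q\in X$, the three components $\eta_{q_i}\to\eta_q$ of $\ev_q$ are then nonzero maps between line bundles of degree zero, and so they are isomorphisms. One such point $q_4$ identifies the three summands and gives a trivialization $P\simeq\PP^2\times B$. For any other general $q$, the ratios of the coordinates of $f_t(q)$ are regular functions on $B$, hence constants. Thus, $f_t$ does not depend on $t$. The nets over $B^\circ$ have no base points, so they all coincide, contrary to the assumption.

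A sum of two subsheaves of $\cV$ of degree zero has degree $\ge0$, hence zero, and the same is true for the saturation of such a subsheaf. So there is a subbundle $\cV_0\subset\cV$ of degree zero, possibly the zero bundle, that contains every subsheaf of degree zero. Since $\nu>0$, we have $\rk\cV_0\le2$.

\smallskip
{\it Step 2: The section traced by a general point.} Let $t\in B\setminus B^\circ$. The fiber $W_t$ consists of a copy of $X$, mapped birationally onto $C_t$, and of rational curves lying over the base points. None of the latter is mapped onto $C_t$. This is clear if $X$ has positive genus. Suppose that $X\simeq\PP^1$, and let $x$ be a base point of multiplicity $r_x$. Take a local section $v$ of $\cV$ with general value at $t$. Then $v(t)$ vanishes at $x$ to order exactly $r_x$, so that $v(t')$ has $r_x$ zeros near $x$ for $t'$ close to $t$. The divisor $\widetilde F^*\{v=0\}$ contains no component of $W_t$. By conservation of intersection numbers, it meets each curve lying over $x$ with total multiplicity at most $r_x$. The image of that curve therefore has degree at most $r_x$, and $r_x<\deg C_t$ because the net is not exceptional.

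Now take a general point $q\in X$. By the preceding paragraph, we can require that
\begin{itemize}
\item $q\notin\Sigma$, and $q$ is not a base point of any net of the family;
\item $f_{t_1}(q)$ is a smooth point of $C_{t_1}$;
\item for each of the finitely many $t\in B\setminus B^\circ$, the map $f_t$ is an immersion at $q$, and $(q,t)$ is the only point of $W$ mapped to $F(q,t)$.
\end{itemize}
Put $\sigma=F(\{q\}\times B)$. For $t\in B^\circ$, the point $f_t(q)$ is a smooth point or a node of $C_t$, and it is a node only for finitely many $t$. In particular, $F$ is an immersion along $\{q\}\times B$, and it embeds $\Delta\times B$ for a small disc $\Delta\subset X$ centered at $q$. Put
$$D=F(\Delta\times B),\qquad R=\cC\cup\bigcup_{t\notin B^\circ}P_t.$$
We obtain the following description.

\smallskip
{\it $(*)$ Near $\sigma$, the set $R$ is the union of the smooth surface $D\supset\sigma$ and of finitely many pairwise disjoint smooth surfaces transversal to $D$.}
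\smallskip

These surfaces are pieces of the fibers $P_t$, $t\notin B^\circ$, and the sheets swept out by the second branches at the nodes. The sheets are smooth over $B$ and transversal to $D$ in each fiber. Hence, $(*)$ persists under any finite base change $B'\to B$ with $B'$ smooth and irreducible.

\smallskip
{\it Step 3: A ruled surface in which $\sigma$ is positive.} We claim that, after a finite base change, there is a $\PP^1$-subbundle $S\subset P$ containing $\sigma$ such that
\begin{equation}\label{eS}
(\sigma^2)_S>0\qquad\text{and}\qquad \pi_1(S_{t_1}\setminus C_{t_1})\to G\ \text{is onto}.
\end{equation}
The bundle $\cK=\ker\ev_q$ has rank two and degree $-\nu$. A line subbundle $\lambda\subset\cK$ defines a surface $S=\PP(\cV/\lambda)$ containing $\sigma$. The normal bundle of $\sigma$ in $S$ is $(\cK/\lambda)^\vee\otimes\eta_q$, and so
$$(\sigma^2)_S=\deg\lambda-\deg\cK.$$

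Suppose that $\rk\cV_0=2$. Take $\lambda=\ker(\cV_0\to\eta_q)$. It has degree $\ge0$, hence zero, and $(\sigma^2)_S=\nu>0$. The line $S_{t_1}$ is the member of the pencil $(\cV_0)_{t_1}$ that passes through $f_{t_1}(q)$. The pencil does not depend on $q$, and $q$ is general. Thus, (\ref{eS}) follows from Lemma \ref{lpencil}.

Suppose that $\rk\cV_0\le1$. Since $q$ is general, $\cV_0\cap\cK=0$, and every line subbundle of $\cK$ has negative degree. So all nonzero quotient bundles of $\cK^\vee$ have positive degree, which means that $\cK^\vee$ is ample \cite{Ha}. Let $Q=\PP(\cK^\vee)$ be the ruled surface of one-dimensional subspaces of $\cK$, with tautological subbundle $\lambda$. The class $\xi=-c_1(\lambda)$ is ample, and $\xi^2=\nu$. For a small rational $\eps>0$ and a sufficiently divisible $c>0$, the class $c(\xi-\eps Q_{t_1})$ is very ample. Its general member $B'$ is a smooth irreducible curve of degree $c$ over $B$, and
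$$\deg\lambda|_{B'}-\deg\cK|_{B'}=-c(\nu-\eps)+c\nu=c\eps>0.$$
The fiber $Q_{t_1}$ is the pencil of lines through $f_{t_1}(q)$, and $B'$ avoids the finitely many lines excluded in Lemma \ref{lpencil}. Replace $B$ by $B'$, the set $B^\circ$ by its preimage, and $t_1$ by one of its preimages. Then (\ref{eS}) holds.

\smallskip
{\it Step 4: The meridian is central.} By $(*)$, after shrinking $\Delta$, there is a tubular neighborhood $U\to D$ in $P$ in which the other local components of $R$ are unions of fibers. Then $U\setminus R$ is an oriented bundle of punctured discs over a connected base. The class $\alpha$ of a loop around $D$ is therefore central in $\pi_1(U\setminus R)$. We take the base point on the line $S_{t_1}$ close to $\sigma$, so that $\alpha$ is represented by a meridian of $C_{t_1}$.

Apply Lemma \ref{lnori} to a connected neighborhood of $\sigma$ in $S$ contained in $U$. It shows that the image of $\pi_1(S\setminus R)$ in $\pi_1(P\setminus R)$ lies in the image of $\pi_1(U\setminus R)$, and hence commutes with $\alpha$. By (\ref{eS}), it contains the image of $G$. Finally, $P\setminus R\to B^\circ$ is a fibration and $\pi_2(B^\circ)=0$, so $G$ embeds into $\pi_1(P\setminus R)$. Thus, a meridian is central in $G$, and $G$ is cyclic.
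\proofend

\section{Equisingular families and exceptional nets}\label{sec-count}

In this section, $C$ is an irreducible plane curve of degree $d\ge3$, with the invariants introduced in Section \ref{sec-pr}.

\subsection{The variety of nets associated with a curve}

Map the germ of $|\cO_{\PP^2}(d)|$ at $C$ to the product of the bases of the miniversal deformations of all singular points of $C$. These bases are smooth, and their dimensions are the Tjurina numbers, which do not exceed the Milnor numbers \cite[Section II.1]{GLS}. Let $E$ be an irreducible component of the preimage of the origin. Its members are equisingular deformations of $C$, and
$$\dim E\ge\frac{d(d+3)}{2}-n-\mu=3d+p-1-\mu.$$
The Zariski closure of $E$ is irreducible. Over a dense Zariski open part of it, the pairs $(\PP^2,C')$ form a topologically locally trivial family \cite{Ve}. This part meets $E$. So all its members $C'$ are irreducible, have the same topological types of singularities as $C$, and satisfy $G(C')\simeq G(C)$.

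Shrinking this part and passing to a connected \'etale cover, we can normalize its members simultaneously and number the preimages $x_1,\dots,x_b$ of their non-nodal singular points. To get rid of automorphisms, we add $a=2g+3$ further distinct marked points, which move freely. The result is an irreducible family $Y$ of pointed curves equipped with nets, of dimension at least $3d+p-1-\mu+a$.

Let $\cM$ be the fine moduli space of smooth curves of genus $g$ with $b+a$ marked points, and let $\cG\to\cM$ be the relative scheme of nets of degree $d$. This is a projective morphism \cite[Chapter XXI]{ACG}. Denote by $\cY\subset\cG$ the closure of the image of $Y$, and by $\cY^\circ$ a dense open subset of $\cY$ contained in that image. Two points of $Y$ with the same image differ by a projective transformation, up to a finite ambiguity. Hence,
\begin{equation}\label{edimY}
\dim\cY\ge3d+p-9-\mu+a.
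\end{equation}
Since $\dim\cM=3g-3+b+a$ and $p=g+\delta$, it follows from (\ref{emil}) that
\begin{equation}\label{efiber}
\dim\cY-\dim\cM\ge\rho+(3\delta-\mu-b)\ge\rho.
\end{equation}

\subsection{The exceptional locus}

\begin{lemma}\label{lcodim}
\begin{enumerate}
\item[(i)] The exceptional nets form a constructible subset of $\cY$ of codimension at least $1+\rho/2$.
\item[(ii)] Suppose that $\rho=0$ and that this subset has codimension one. Then $\cY$ contains a net without base points that maps $X$ two-to-one onto a rational nodal curve $\Gamma$ of degree $d/2$, in such a way that neither a ramification point nor any of $x_1,\dots,x_b$ is mapped to a node of $\Gamma$.
\end{enumerate}
\end{lemma}

{\bf Proof.} {\bf(1)} We first estimate the freedom of the marked points. If $x_i$ corresponds to a unibranch point of $Z$, then the map $V\to L|_{2x_i}$ has rank at most one. If $x_i$, $i\in I$, correspond to the branches of a multibranch point of $Z$, then $V\to\bigoplus_{i\in I}L|_{x_i}$ has rank at most one. These conditions hold on $\cY^\circ$ and are closed, so they hold on all of $\cY$.

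In the first case, $x_i$ is a base point or a zero of $df$, which leaves finitely many positions for a given net. In the second case, those $x_i$, $i\in I$, which are not base points have a common image under $f$, which leaves at most one parameter. So, for a given curve and net, the marked points depend on at most $s+a$ parameters.

\smallskip
{\bf(2)} Divide the exceptional nets of type (A) into finitely many constructible sets according to $m$, $e$, and the geometric genus $\gamma$ of $\Gamma=f(X)$. Consider a point of such a set together with an isomorphism $\PP(V)\simeq\PP^2$. The isomorphism adds $8$ parameters. The resulting object is determined, up to finitely many choices, by the following data:
\begin{itemize}
\item the curve $\Gamma$, which depends on at most $3e+\gamma-1$ parameters by Zariski's dimension theorem \cite{Z3};
\item the branch points of the cover of the normalization of $\Gamma$ by $X$, whose number is at most $2g-2-m(2\gamma-2)$;
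\item the base divisor, which depends on $r$ parameters;
\item the marked points.
\end{itemize}
Hence, the dimension of the set is at most
\begin{equation}\label{ecount}
2g-11+(3e+2m+r)-(2m-1)\gamma+s+a.
\end{equation}
We have
$$3e+2m+r=d+6-(m-3)(e-2),\qquad 2g+\mu+s\le2p,\qquad 2p=3d-6-\rho.$$
Subtracting (\ref{ecount}) from (\ref{edimY}), we find that the codimension is at least
$$\frac{\rho}{2}+\frac d2-1+(m-3)(e-2)+(2m-1)\gamma.$$
If $m\ge3$, then $d\ge6$, and this is at least $2+\rho/2$. If $m=2$, it equals
\begin{equation}\label{edouble}
1+\frac\rho2+\frac r2+3\gamma.
\end{equation}

\smallskip
{\bf(3)} For type (B), we have $g=0$ and $r=d-e\ge e$. The curve $\Gamma$ depends on $3e-1$ parameters, and the base divisor on at most $r-e+1$. So the dimension is at most $d+e-8+s+a$, and the codimension is at least
$$2d-e-1-p=2+\frac\rho2+\left(\frac d2-e\right)\ge2+\frac\rho2.$$
This proves (i).

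\smallskip
{\bf(4)} Let $\rho=0$. By these estimates, a set of codimension one must be of type (A) with $m=2$ and $r=\gamma=0$ (see (\ref{edouble})), and its dimension must be equal to (\ref{ecount}). Consider the irreducible variety parameterizing a rational plane curve $\Gamma$ of degree $d/2$, a set of $2g+2$ branch points on its normalization, and $s$ further points on $\Gamma$. Since the count in (2) is an equality, our nets dominate this variety. For a general one, $\Gamma$ is nodal and the $2g+2+s$ points avoid the nodes. The normalization of $\Gamma$ is then an immersion, so the marked points corresponding to unibranch points of $Z$ are ramification points of the double cover. This proves (ii).
\proofend

\subsection{Commutativity of the group}

\begin{lemma}\label{lcut}
Suppose that the general fiber of $\cY$ over its image in $\cM$ has positive dimension, and that the exceptional nets have codimension at least two in $\cY$. Then $G(C)$ is cyclic.
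\end{lemma}

{\bf Proof.} A general fiber is a projective subscheme of $G^2_d(X)$, for a fixed pointed curve $X$, of pure dimension $u\ge1$. It meets $\cY\setminus\cY^\circ$ in dimension at most $u-1$. It meets the closure of the exceptional locus in dimension at most $u-2$; in particular, this intersection is empty if $u=1$. Cutting the fiber by $u-1$ general hyperplanes, we obtain a projective curve that contains no exceptional net and has a component meeting $\cY^\circ$. Let $B$ be the normalization of that component. Theorem \ref{tfam} applies with $\Sigma=\{x_1,\dots,x_b\}$, and $G(C_t)\simeq G(C)$ for general $t\in B$.
\proofend

{\bf Proof of Theorem \ref{tA}.} The hypothesis says that $\rho\ge1$. The assumptions of Lemma \ref{lcut} then follow from (\ref{efiber}) and Lemma \ref{lcodim}(i).
\proofend

{\bf Proof of Theorem \ref{tC}.} Suppose that $G(C)$ is not abelian. Nori's criterion \cite{No} gives $d^2\le6k+2n$, and Theorem \ref{tA} gives $2n\le d^2-6d+8$. Hence, $6k\ge6d-8$, that is, $k\ge d-1$.
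\proofend

\section{Extremal curves}\label{sec-ext}

Throughout this section, $d\ge6$ and $\rho=0$. Each of the two assumptions of Lemma \ref{lcut} can now fail, and we treat them in turn.

\subsection{Degeneration to a double curve}

\begin{lemma}\label{ldouble}
If the exceptional nets have codimension one in $\cY$, then $G(C)$ is abelian.
\end{lemma}

{\bf Proof.} Take the double cover $f:X\to\Gamma$ from Lemma \ref{lcodim}(ii). The curve $\Gamma$ has degree $e=d/2\ge3$, and so it has $(e-1)(e-2)/2\ge1$ nodes. Call the images of the ramification points and of $x_1,\dots,x_b$ \emph{special}.

Around the nodes of $\Gamma$, choose disjoint coordinate bidiscs $\{|x|,|y|\le1\}$ that contain no special points and in which $\Gamma=\{xy=0\}$. Remove from $\Gamma$ the interiors of the bidiscs and small discs around the special points, and denote the remaining connected surface by $\Gamma^\circ$. Let $T$ be a closed regular neighborhood of $\Gamma$ which is given in each bidisc by $\min(|x|,|y|)\le\eps$ and is a disc bundle elsewhere. We can assume that some line $\ell$ meets $T$ in $e$ fiber discs lying over $\Gamma^\circ$.

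Approximate $f$ by a member of $\cY^\circ$, and let $C'$ be its image. Then $C'$ lies in the interior of $T$, it has exactly $n$ nodes, its other singular points are close to the special points, and $G(C')\simeq G(C)$.

\smallskip
{\it Step 1: The local picture.} In each bidisc, $C'$ consists of four graphs $y=u_i(x)$ and $x=v_j(y)$, $i,j=1,2$, of small holomorphic functions. Each graph of the first kind meets each graph of the second kind, and all singular points in the bidisc are nodes. Over all the bidiscs, this accounts for
$$4\cdot\frac{(e-1)(e-2)}{2}=\frac{(d-2)(d-4)}{2}=n$$
nodes, so there are no others. Hence, the two graphs of the same kind are disjoint. Also, over $\Gamma^\circ$ the pair $(T,C')$ is a locally trivial bundle of discs with two marked points.

The graphs $y=u_i(\tau x)$, $x=v_j(\tau y)$, $0\le\tau\le1$, give an isotopy within $T$ to two horizontal and two vertical discs, whose complement in the bidisc is a product of two twice punctured discs. Therefore, loops based at $(1,1)$ in $\{x=1\}\setminus C'$ commute with such loops in $\{y=1\}\setminus C'$.

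\smallskip
{\it Step 2: The global group.} Take a base point outside $T$, and let $K\subset G(C')$ be the image of $\pi_1(\PP^2\setminus T)\simeq G(\Gamma)$. By the theorem of Fulton and Deligne, $G(\Gamma)$ is cyclic. So $K$ is generated by the boundary of any fiber disc.

Join a fiber disc $\Theta$ over a point of $\Gamma^\circ$ to the base point by a path outside the interior of $T$, and let $H_\Theta\subset G(C')$ be the image of $\pi_1(\Theta\setminus C')$. This subgroup contains $K$, so it does not depend on the path. By Step 1, it is locally constant as $\Theta$ moves over the connected surface $\Gamma^\circ$. Thus, all the $H_\Theta$ coincide with one subgroup $H$. The line $\ell$ is transversal to $C'$, and $\pi_1(\ell\setminus C')$ is generated by the groups of its $e$ fiber discs. Hence, $H=G(C')$. On the other hand, the two commuting subgroups found at a node of $\Gamma$ in Step 1 are both equal to $H$. So $H$ is abelian.
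\proofend

\subsection{Degeneration to a cuspidal rational curve}

\begin{lemma}\label{lcusp}
Suppose that all points of $Z$ are ordinary cusps, that $\cY\to\cM$ is dominant, and that $g\ge1$. Then $G(C)$ is abelian.
\end{lemma}

{\bf Proof.} The number of cusps is $k=p-g$. The curve obtained by normalizing the nodes of a member of $\cY^\circ$ is an abstract curve with $k$ ordinary cusps, and it is determined by its pointed normalization $(X,x_1,\dots,x_k)$. By the dominance assumption, a general $k$-cuspidal curve of geometric genus $g$ arises in this way.

Let $\Gamma_0$ be the abstract rational curve with ordinary cusps at $p$ general points of $\PP^1$. The singular points of an abstract curve with planar singularities can be deformed independently. So we can keep $k$ cusps of $\Gamma_0$ and smooth the other $g$. By openness of versality, the resulting curves include general $k$-cuspidal curves of genus $g$. After a finite base change, we obtain a flat algebraic family of integral curves $\Gamma_t$ over a smooth pointed curve, with central fiber $\Gamma_0$, together with nets on $\Gamma_t$, $t\ne0$, that realize $\Gamma_t$ as the normalization at the nodes of a plane curve $C_t$ with $G(C_t)\simeq G(C)$.

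By the properness of the relative compactified Jacobian \cite{AK}, the line bundles have a flat limit, which is a torsion-free sheaf of rank one and degree $d$ on $\Gamma_0$. The nets converge to a three-dimensional space of its sections. At an ordinary cusp, such a sheaf is locally isomorphic either to the local ring or to its normalization. Suppose that the latter happens at $j$ cusps. Then the sheaf is the direct image of a line bundle of degree $d-j$ on the normalization of $\Gamma_0$ at these cusps. Pulling back to $\PP^1$, we get a net of degree $d-j$. At the other $p-j$ cusps, no section vanishes to order exactly one, so each of them has weight at least $2$. Pl\"ucker's formula gives
$$2(p-j)\le3(d-j-2)=2p-3j.$$
Hence, $j=0$, and the vanishing sequence at each of the $p$ points is $(0,2,3)$.

The limit net thus belongs to the variety $\cN$ of Section \ref{sec-max}. By (\ref{eN}), the nets in a proper closed subset of $\cN$ cannot have their cusps at $p$ general points. So the limit net is general in $\cN$, and its image $C_0$ is a maximal cuspidal rational curve. The maps $\Gamma_t\to\PP^2$ extend over $t=0$, and near each cusp of $\Gamma_0$ they are embeddings. Therefore, $C_t$ is a deformation of $C_0$ in which $g\ge1$ cusps are smoothed. Near such a cusp, $C_t$ is a smooth double cover of a disc, and a simple branch point identifies the two local meridians. The epimorphism $G(C_0)\to G(C_t)$ and Lemma \ref{lbraid} show that $G(C_t)$ is cyclic.
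\proofend

{\bf Proof of Theorem \ref{tB}.} Maximal cuspidal rational curves have non-abelian groups by Section \ref{sec-max}. Conversely, suppose that $\rho=0$ and $G(C)$ is not abelian. By Lemmas \ref{lcodim}(i) and \ref{ldouble}, the exceptional nets have codimension at least two in $\cY$. By Lemma \ref{lcut}, the map $\cY\to\cM$ is generically finite onto its image. Then (\ref{efiber}) forces $\dim\cY=\dim\cM$ and $\mu+b=3\delta$. So this map is dominant, and all non-nodal singular points of $C$ are ordinary cusps. Lemma \ref{lcusp} yields $g=0$, and the number of cusps is $p=3(d-2)/2$.
\proofend

\end{document}
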